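\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}

\title{A Short Proof of the Elliptic Quantum Group Action\\ on the Elliptic Cohomology of $T^*\mathrm{Gr}(k,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Felder, Rim\'anyi and Varchenko that the elliptic dynamical quantum group of $\mathfrak{gl}_2$ acts by admissible difference operators on the equivariant elliptic cohomology of cotangent bundles of Grassmannians. The proof rests on two properties of weight functions, triangularity and the exchange relation. It needs no orthogonality relations, Gelfand--Zetlin basis or quantum determinant. It also lowers the bound on the poles in the dynamical parameter from $2n+1$ hypersurfaces to two.
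\end{abstract}

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} identify the localized equivariant cohomology of $X_n=\sqcup_{k=0}^nX_{k,n}$, where $X_{k,n}=T^*\mathrm{Gr}(k,n)$, with a tensor product of $n$ vector representations of the Yangian of $\mathfrak{gl}_2$. They are given explicitly by weight functions \cite{GRTV}. Aganagic and Okounkov \cite{AO} extended stable envelopes to elliptic cohomology. Felder, Rim\'anyi and Varchenko \cite{FRV} used the elliptic weight functions of \cite{FTV} to make the elliptic dynamical quantum group $E_{\tau,y}(\mathfrak{gl}_2)$ act on sections of certain line bundles, called admissible, on the elliptic cohomology scheme of $X_n$.

This scheme is a union of abelian varieties glued along diagonals. Over a generic point of the base, the action is simply transported from the tensor product. The content of the main result of \cite{FRV}, Theorems 6.1 and 6.2 there, is global: the transported operators respect the gluing, they change the line bundle in a uniform way, and they have few poles.

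The proof in \cite{FRV} goes through formulae for the generators in the fixed point basis. It uses a second family of weight functions, a residue pairing with its orthogonality relations, and the eigenvectors of the Gelfand--Zetlin algebra. Three generators are written down, their poles on the diagonals are shown to cancel, and the fourth is obtained from the quantum determinant. Formulae of this kind had been found by Albert, Boos, Flume, Poghossian and Ruhlig \cite{ABFPR} with the factorizing twists of Maillet and Sanchez de Santos \cite{MS}. Konno's extension to higher rank \cite{Konno}, see also \cite{KM}, works in the Gelfand--Zetlin basis as well. Yang and Zhao \cite{YZ} treat general quiver varieties by Hecke correspondences, for a different presentation of the quantum group.

Here we prove both theorems without first computing the generators. Triangular elimination expands any section in stable envelopes, with coefficients that acquire no poles on the diagonals. Stable envelopes satisfy the gluing conditions, so the generators preserve these conditions. The same expansion allows a pole at $z_a-z_b+y=0$ only for $a>b$. The generators commute with permutations of the $z_a$, so there is no such pole at all. The line bundles, and the poles in the dynamical parameter $\lambda$, are read off from one identity between weight functions for $n+1$ points. We find that $\lambda=0$ and $\lambda=y$ are the only dynamical poles. For three generators this is visible in the formulae of \cite{FRV}; the improvement concerns $L_{11}$.

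The ingredients have earlier sources. Lemma \ref{l-tri} and Proposition \ref{p-ex} are known \cite{FTV,FRV}, and we include direct proofs. Obtaining the $L$-operator by moving an additional point is the idea of \cite[Sections 3.7 and 7]{FRV}. Triangular elimination is standard in equivariant Schubert calculus \cite{KT} and appears in \cite[Section 5.10 and Appendix A]{FRV}. Comparing opposite orderings, and reducing to one fixed point by symmetry, are familiar from \cite{MO,GRTV}. Our contribution is to show that these suffice. Apart from elementary facts on theta functions, we quote only the dynamical Yang--Baxter equation and its two standard consequences stated in Section \ref{s-R}.

\subsection*{Notation}

Let $n\geq1$, $[n]=\{1,\dots,n\}$ and $E=\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with $\operatorname{Im}\tau>0$. We write $\theta$ for the odd Jacobi theta function with $\theta'(0)=1$. Its zeros are simple and form the lattice, and
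\[
\theta(u+1)=-\theta(u),\qquad \theta(u+\tau)=-e^{-\pi i\tau-2\pi iu}\theta(u).
\]
Let $Q(x)=x^tQx$ be the quadratic form of a symmetric integral $p\times p$ matrix. A meromorphic function $f$ on $\mathbb C^p$ has \emph{type} $Q$ if, for all coordinate vectors $e_j$,
\[
f(x+e_j)=(-1)^{Q_{jj}}f(x),\qquad f(x+\tau e_j)=(-1)^{Q_{jj}}e^{-\pi i\tau Q_{jj}-2\pi i(Qx)_j}f(x).
\]
These functions are the meromorphic sections of a line bundle $\cL(Q)$ on $E^p$. Types add under multiplication, and $\theta(\ell(x))$ has type $\ell(x)^2$ for an integral linear form $\ell$. If one variable is given a fixed value, we keep the notation $\cL(Q)$ for the restricted bundle. A \emph{pole} of a section is an irreducible component of its polar divisor.

An entire function of $t$ with the multipliers of $\theta(t)\theta(t-\kappa)$ is said to have \emph{order two and norm} $\kappa$. Unless it is zero, it has exactly two zeros on $E$, and their sum is $\kappa$.

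\section{The elliptic $R$-matrix and tensor products}\label{s-R}

Let $V=\mathbb C^2$, with basis $v_1,v_2$ and weight operator $h=\operatorname{diag}(1,-1)$. In the basis $v_1\otimes v_1$, $v_1\otimes v_2$, $v_2\otimes v_1$, $v_2\otimes v_2$, Felder's $R$-matrix \cite{Felder} is
\[
R(u,\lambda)=\begin{pmatrix}1&0&0&0\\0&\alpha(u,\lambda)&\beta(u,\lambda)&0\\0&\beta(u,-\lambda)&\alpha(u,-\lambda)&0\\0&0&0&1\end{pmatrix},
\qquad
\begin{aligned}
\alpha(u,\lambda)&=\frac{\theta(u)\theta(\lambda+y)}{\theta(u-y)\theta(\lambda)},\\
\beta(u,\lambda)&=-\frac{\theta(u+\lambda)\theta(y)}{\theta(u-y)\theta(\lambda)}.
\end{aligned}
\]
It satisfies the dynamical Yang--Baxter equation
\begin{multline*}
R(u,\lambda-yh^{(3)})^{(12)}R(u+u',\lambda)^{(13)}R(u',\lambda-yh^{(1)})^{(23)}\\
=R(u',\lambda)^{(23)}R(u+u',\lambda-yh^{(2)})^{(13)}R(u,\lambda)^{(12)}.
\end{multline*}

Let $\mathbb M$ be the field of meromorphic functions of $(z_1,\dots,z_n,y,\lambda)$. A permutation $\sigma\in S_n$ acts on it by $z_a\mapsto z_{\sigma(a)}$, and $\tau_\nu^*$ acts by $\lambda\mapsto\lambda+\nu y$. For $I\subset[n]$, let $v_I\in V^{\otimes n}$ have $v_1$ at the positions in $I$ and $v_2$ elsewhere, so that its weight is $2|I|-n$. Number the factors of $V\otimes V^{\otimes n}$ from $0$ to $n$, and write
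\begin{equation}\label{e-mono}
\prod_{a=1}^nR\Big(w-z_a,\lambda-y\sum_{b>a}h^{(b)}\Big)^{(0a)}\,v_j\otimes v_I=\sum_{i,J}L_{ij}(w)_I^J\,v_i\otimes v_J,
\end{equation}
with $a$ increasing from left to right. Only $|J|=|I|+i-j$ occurs. The coefficients have at most simple poles at $w=z_a+y$, and their other poles are of the form $\lambda=ly$, $l\in\mathbb Z$. Put $\epsilon(1)=-1$, $\epsilon(2)=1$, and define operators on $V^{\otimes n}\otimes\mathbb M$ by
\[
L_{ij}(w)(fv_I)=(\tau^*_{\epsilon(j)}f)\sum_JL_{ij}(w)_I^J\,v_J,\qquad f\in\mathbb M.
\]

The Yang--Baxter equation has two standard consequences \cite{Felder,FV}. First, the matrix $L(w)=(L_{ij}(w))$ obeys the defining relations of $E_{\tau,y}(\mathfrak{gl}_2)$:
\begin{equation}\label{e-RLL}
R(w_1-w_2,\lambda-yh^{(3)})^{(12)}L(w_1)^{(13)}L(w_2)^{(23)}=L(w_2)^{(23)}L(w_1)^{(13)}R(w_1-w_2,\lambda)^{(12)}.
\end{equation}
Second, the $L_{ij}(w)$ commute with $S_c\sigma_c$ for $1\leq c<n$. Here $\sigma_c=(c\ c{+}1)$ acts on $\mathbb M$ only, and, with $P$ the flip of tensor factors,
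\[
S_c=R\Big(z_c-z_{c+1},\lambda-y\sum_{b>c+1}h^{(b)}\Big)^{(c,c+1)}P^{(c,c+1)}.
\]

\section{Weight functions}

\subsection{Triangularity}

Let $I=\{i_1<\dots<i_k\}\subset[n]$. Let $\lambda_a$ be the eigenvalue of $\lambda-y\sum_{b>a}h^{(b)}$ on $v_I$, so that
\begin{equation}\label{e-lambda}
\lambda_{i_r}=\lambda+(n-i_r-2k+2r)y.
\end{equation}
Put $\psi(\lambda)=\theta(\lambda)\theta(\lambda-y)$ and
\[
U_I=\prod_{r=1}^k\bigg(\frac{\theta(\lambda_{i_r}+t_r-z_{i_r})}{\psi(\lambda_{i_r})}\prod_{b<i_r}\theta(t_r-z_b+y)\prod_{b>i_r}\theta(t_r-z_b)\bigg)\prod_{r<s}\frac1{\theta(t_r-t_s)\theta(t_s-t_r+y)}.
\]
The \emph{weight function} is $W_I=\Sym U_I$, where $\Sym$ is the sum over all permutations of the variables $t_r$. It is the function $w_I^+$ of \cite[Section 3.11]{FRV}. For $|K|=k$ we write $W_I(z_K)$ for its value at $t=(z_a)_{a\in K}$, and we set
\[
\|K\|=\sum_{a\in K}a,\qquad T_K=2(\lambda+(n-k)y)\sum_{a\in K}z_a+\sum_{a\in K,\,b\notin K}(z_a-z_b)^2.
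\]

\begin{Lemma}\label{l-tri}
Let $|I|=|K|=k$.
\begin{enumerate}
\item[(i)] $W_I(z_K)$ has type $T_K+N_I$, for a quadratic form $N_I(z,y,\lambda)$ independent of $K$.
\item[(ii)] $W_I(z_K)=0$ unless $K=I$ or $\|K\|<\|I\|$, and
\begin{equation}\label{e-diag}
W_I(z_I)=\prod_{a\in I}\bigg(\frac1{\theta(\lambda_a-y)}\prod_{b\notin I,\,b<a}\theta(z_a-z_b+y)\prod_{b\notin I,\,b>a}\theta(z_a-z_b)\bigg).
\end{equation}
\item[(iii)] All poles of $W_I(z_K)$ are of the form $\lambda=ly$, and $W_I(z_K)=W_I(z_{(ab)K})$ when $z_a=z_b$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) In the type of $U_I$, the cross term of $t_r$ with $\lambda$ and $y$ is
\[
2t_r\big(\lambda_{i_r}+(i_r-1)y+(k-r)y-(r-1)y\big)=2t_r(\lambda+(n-k)y).
\]
Hence this type is
\begin{equation}\label{e-type}
2(\lambda+(n-k)y)\sum_rt_r+\sum_{r,a}(t_r-z_a)^2-\sum_{r\neq s}(t_r-t_s)^2+N_I,
\end{equation}
with $N_I$ independent of $t$. It is symmetric in $t$, so it is also the type of $W_I$. Now put $t=z_K$.

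(ii) We use the observation that
\begin{equation}\label{e-rule}
U_I\text{ vanishes at }t_r=z_c\text{ whenever }c>i_r.
\end{equation}
A nonzero term $U_I(z_{c_1},\dots,z_{c_k})$ of $W_I(z_K)$ thus has $c_r\leq i_r$ for all $r$. Then either $\|K\|<\|I\|$, or $c_r=i_r$ for all $r$. In the second case the factors indexed by two elements of $I$ cancel, leaving \eqref{e-diag}.

(iii) A symmetric function cannot have a simple pole at $t_r=t_s$, so $W_I$ has no pole there. This gives the equality at $z_a=z_b$, and it remains to exclude poles at $z_a-z_b+y=0$. In a nonzero term we have $c_r\leq i_r<i_s$ for $r<s$. So the denominator $\theta(t_s-t_r+y)$ cancels against the numerator factor $\theta(t_s-z_{c_r}+y)$.
\end{proof}

\subsection{The exchange relation}

Let $W$ be the $\mathbb M$-linear map $v_I\mapsto W_I$.

\begin{Proposition}\label{p-ex}
$\sigma_cW_I=W(S_cv_I)$ for $1\leq c<n$.
\end{Proposition}

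\begin{proof}
Consider the variables $t_r$ with $i_r\in\{c,c+1\}$. The function $U_I$ is the product of a two-point function $U$ of these variables, with parameters $z_c,z_{c+1},\lambda_{c+1}$, and a remaining factor. That factor is symmetric in these variables and in $z_c,z_{c+1}$, and it is the same for $I$ and $\sigma_cI$. Symmetrizing first over these variables, we reduce to $n=2$.

Take generic parameters, put $u=z_1-z_2$, and denote the exchange of $z_1,z_2$ by a prime. The case $k=0$ is trivial. For $k=1$ we have
\[
W_1=\frac{\theta(\lambda+y+t-z_1)\theta(t-z_2)}{\psi(\lambda+y)},\qquad W_2=\frac{\theta(t-z_1+y)\theta(\lambda+t-z_2)}{\psi(\lambda)},
\]
and the claim is
\[
W_1'=\beta(u,\lambda)W_1+\alpha(u,-\lambda)W_2,\qquad W_2'=\alpha(u,\lambda)W_1+\beta(u,-\lambda)W_2.
\]
Both identities hold at $t=z_2$ and $t=z_1-y$, where the values are
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
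t&W_1&W_2&W_1'&W_2'\\\hline
z_2&0&\dfrac{\theta(y-u)}{\theta(\lambda-y)}&-\dfrac{\theta(u)}{\theta(\lambda)}&\dfrac{\theta(y)\theta(\lambda-u)}{\psi(\lambda)}\\
z_1-y&\dfrac{\theta(u-y)}{\theta(\lambda+y)}&0&-\dfrac{\theta(y)\theta(\lambda+u)}{\psi(\lambda+y)}&\dfrac{\theta(u)}{\theta(\lambda)}
\end{array}
\]
All four functions have order two and norm $z_1+z_2-y-\lambda$. This is not the sum of the two points, so the identities hold for all $t$.

For $k=2$ we must show that $F=\theta(t_1-t_2+y)\theta(t_2-t_1+y)W_{\{1,2\}}$ equals $F'$. In each variable $F$ is entire, of order two and norm $z_1+z_2-\lambda$, by \eqref{e-type}. It is the symmetrization of a multiple of $\theta(t_1-z_2)\theta(t_2-z_1+y)\theta(t_1-t_2+y)$, so $F(z_a,z_a-y)=0$ for $a=1,2$. The same holds for $F'$, and \eqref{e-diag} gives $F(z_1,z_2)=F'(z_1,z_2)$. Thus, for $a=1,2$, the function $(F-F')(z_a,\cdot)$ has two zeros with sum $z_1+z_2-y$, and so it vanishes. Then $(F-F')(\cdot,t_2)$ has two zeros with sum $z_1+z_2$, and it vanishes too.
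\end{proof}

\subsection{Adding a point}

We now consider weight functions in $m$ variables for $n+1$ points, with the additional point $w$ placed first or last. Put $\hat\lambda=\lambda+(n-2m+2)y$ and
\begin{align*}
A_1&=\frac{\theta(\hat\lambda+t_1-w)}{\psi(\hat\lambda)}\prod_{b=1}^n\theta(t_1-z_b)\prod_{r>1}\frac{\theta(t_r-w+y)}{\theta(t_1-t_r)\theta(t_r-t_1+y)},& A_2&=\prod_{r=1}^m\theta(t_r-w+y),\\
B_1&=\frac{\theta(\lambda+t_m-w)}{\psi(\lambda)}\prod_{b=1}^n\theta(t_m-z_b+y)\prod_{r<m}\frac{\theta(t_r-w)}{\theta(t_r-t_m)\theta(t_m-t_r+y)},& B_2&=\prod_{r=1}^m\theta(t_r-w).
\end{align*}
By definition, the function $U$ for the points $(w,z)$ and the vector $v_i\otimes v_J$ is $A_iU_J$, where $U_J$ takes the last $|J|$ variables. For the points $(z,w)$ and the vector $v_I\otimes v_j$ it is $B_j\,\tau^*_{\epsilon(j)}U_I$, where $U_I$ takes the first $|I|$ variables.

\begin{Corollary}
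For $m=|I|+2-j$ we have
\begin{equation}\label{e-key}
\Sym\big(B_j\,\tau^*_{\epsilon(j)}U_I\big)=\sum_{i,J}L_{ij}(w)_I^J\,\Sym(A_iU_J).
\end{equation}
\end{Corollary}

\begin{proof}
Use Proposition \ref{p-ex} to move $w$ past $z_n,\dots,z_1$ in turn. The $R$-matrices that appear form the product \eqref{e-mono}.
\end{proof}

\section{Sections of admissible line bundles}

\subsection{Sections and difference operators}

We recall the setting of \cite[Sections 4 and 5]{FRV} in terms of fixed points. Let $G=U(n)\times U(1)$, with maximal torus $T$. The base $\hat E_T(\mathrm{pt})=E^{n+2}$ has coordinates $z,y,\lambda$. It contains the diagonals $\Delta_{ab}=\{z_a=z_b\}$ and $\Delta=\{z_1=\dots=z_n\}$. The scheme $\hat E_T(X_{k,n})$ is a union of copies $Y_K$ of the base, one for each $K\subset[n]$ with $|K|=k$. For $a\in K$ and $b\notin K$, the copies $Y_K$ and $Y_{(ab)K}$ are glued along $\Delta_{ab}$.

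The forms $T_K$ and $T_{(ab)K}$ agree at $z_a=z_b$, and the bundles $\cL(T_K)$ glue accordingly to the twisting bundle. Its tensor product with the pull-back of a line bundle $\cL$ on the base is the \emph{admissible bundle} of degree $\cL$.

\begin{Definition}\label{d-sec}
A \emph{meromorphic section of degree} $\cL$ on $\hat E_T(X_{k,n})$ is a family $s=(s_K)_{|K|=k}$ of meromorphic sections of the bundles $\cL\otimes\cL(T_K)$, with no pole containing $\Delta$, such that $s_K=s_{(ab)K}$ on $\Delta_{ab}$. These families form a space $\Gamma_k(\cL)$. Those with all $s_K$ holomorphic form the space $H^{\mathrm{ell}}_T(X_{k,n})_{\cL}$ of \emph{elliptic cohomology classes}.
\end{Definition}

\begin{Remark}\label{r-conv}
In \cite[Section 5.3]{FRV} the $s_K$ are required to restrict to all intersections of components. For $0<k<n$ this is the condition above: $\Delta$ is the intersection of all components, and it lies in every irreducible component of every intersection. For $k=0,n$ there is only one component, but the condition on $\Delta$ must still be understood, see Remark \ref{r-sharp}.
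\end{Remark}

Permutations act on sections by $(\sigma s)_{\sigma K}=\sigma(s_K)$, and they permute the degrees. Let $\pi$ be the projection of the base to $\hat E_G(\mathrm{pt})=E^{n+2}/S_n$. For a line bundle $\cL$ on this quotient, $H^{\mathrm{ell}}_G(X_{k,n})_{\cL}$ is the space of $S_n$-invariants in $H^{\mathrm{ell}}_T(X_{k,n})_{\pi^*\cL}$.

\begin{Definition}
An \emph{admissible difference operator} of degree $(\mathcal N,\mu,\nu)$ is an operator
\begin{equation}\label{e-do}
(\varphi s)_K=\sum_{I}\varphi_{K,I}\,\tau_\nu^*s_I
\end{equation}
that maps $\Gamma_k(\cL)$ to $\Gamma_{k+\mu/2}(\mathcal N\otimes\tau_\nu^*\cL)$ for every $\cL$, where each $\varphi_{K,I}$ is a meromorphic section of $\mathcal N\otimes\cL(T_K-\tau_\nu^*T_I)$. As in \cite{FRV}, the line bundle $\mathcal N$ on the base may depend on $k$. Spaces with index outside $\{0,\dots,n\}$ are zero.
\end{Definition}

For example, an entry $f$ of $R(u,\lambda)$ gives two admissible multiplication operators $\mu_\ell f$ and $\mu_rf$. On $\Gamma_k(\cL)$ they multiply by $\tau^*_{n-2k}f$ and by $f$, respectively.

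\subsection{Expansion in stable envelopes}

The \emph{stable envelope} of $v_I$ is the family $\Stab(v_I)=(W_I(z_K))_{|K|=|I|}$. By Lemma \ref{l-tri}(i) and (iii), it lies in $\Gamma_{|I|}(\cL(N_I))$. By Lemma \ref{l-tri}(ii), the matrix $\mathsf W=(W_I(z_K))_{K,I}$ is triangular and invertible over $\mathbb M$. So $\Stab$ extends to an $\mathbb M$-linear isomorphism
\begin{equation}\label{e-iso}
\Stab\colon V^{\otimes n}\otimes\mathbb M\longrightarrow\bigoplus_{K\subset[n]}\mathbb M.
\end{equation}
We regard each $\Gamma_k(\cL)$ as a subspace of the right-hand side by trivializing $\cL$ on $\mathbb C^{n+2}$.

Let $\cZ$ be the following set of hypersurfaces in the base:
\[
z_a-z_b+y=0\quad(a>b),\qquad\qquad\lambda=ly\quad(l\in\mathbb Z).
\]
It is stable under the shifts $\tau_\nu$, and none of its members contains $\Delta$.

\begin{Proposition}\label{p-basis}
Let $s\in\Gamma_k(\cL)$ and write $s=\sum_If_I\Stab(v_I)$. Then $f_I$ is a meromorphic section of $\cL\otimes\cL(-N_I)$, and each of its poles is a pole of some $s_K$ or a member of $\cZ$.
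\end{Proposition}

\begin{proof}
List the $k$-subsets so that $\|K\|$ is non-decreasing, and let $I$ be the last one with $s_I\neq0$. If $a\in I$, $b\notin I$ and $b>a$, then $(ab)I$ comes after $I$. The gluing condition then shows that $s_I$ vanishes on $\Delta_{ab}$. By \eqref{e-diag}, these diagonals are simple zeros of $W_I(z_I)$, and all its other zeros are in $\cZ$. Hence $f_I=s_I/W_I(z_I)$ has the stated properties.

The section $s-f_I\Stab(v_I)$ lies in $\Gamma_k(\cL)$ and has no new poles outside $\cZ$. Its components vanish from $I$ on, and we conclude by induction.
\end{proof}

\section{Action of the quantum group}

We can now state Theorems 6.1 and 6.2 of \cite{FRV}, the second with a smaller divisor. Fix $w\in\mathbb C$.

\begin{Theorem}\label{t-1}\leavevmode
\begin{enumerate}
\item[(i)] There are $S_n$-equivariant line bundles $\cL_{ij}(w)$ on the base, and unique admissible difference operators $L_{ij}(w)$ of degree $(\cL_{ij}(w),2(i-j),\epsilon(j))$, such that
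\begin{equation}\label{e-action}
L_{ij}(w)\Stab(v_I)=\sum_JL_{ij}(w)_I^J\Stab(v_J)\qquad\text{for all }I.
\end{equation}
These operators commute with $S_n$.
\item[(ii)] They satisfy the relations
\[
\mu_\ell R(w_1-w_2,\lambda)^{(12)}L(w_1)^{(13)}L(w_2)^{(23)}=L(w_2)^{(23)}L(w_1)^{(13)}\mu_rR(w_1-w_2,\lambda)^{(12)}.
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{t-2}
Let $D$ be the divisor of $\theta(\lambda)\theta(\lambda-y)\prod_{a=1}^n\theta(w-z_a-y)$ on the base.
\begin{enumerate}
\item[(i)] For every line bundle $\cL$ on $\hat E_T(\mathrm{pt})$, the operator $L_{ij}(w)$ restricts to a map
\[
H_T^{\mathrm{ell}}(X_{k,n})_{\cL}\longrightarrow H_T^{\mathrm{ell}}(X_{k+i-j,n})_{\tau^*_{\epsilon(j)}\cL\otimes\cL_{ij}(w)(D)}.
\]
\item[(ii)] The bundles $\cL_{ij}(w)$ descend to $\hat E_G(\mathrm{pt})$. For every line bundle $\cL$ on $\hat E_G(\mathrm{pt})$, the operator $L_{ij}(w)$ restricts to a map
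\[
H_G^{\mathrm{ell}}(X_{k,n})_{\cL}\longrightarrow H_G^{\mathrm{ell}}(X_{k+i-j,n})_{\tau^*_{\epsilon(j)}\cL\otimes\cL_{ij}(w)(\pi(D))}.
\]
\end{enumerate}
\end{Theorem}

The divisor in \cite{FRV} consists of the hypersurfaces $w=z_a+y$ and all $\lambda=ly$ with $|l|\leq n$, so it contains $D$. In the proofs we fix $i,j,k$ and write $\epsilon=\epsilon(j)$, $m=k+2-j$.

\subsection{The line bundles}

Define $\cL_{ij}(w)=\cL(p_i+q_j)$, where
\begin{align*}
p_1&=2w(\hat\lambda+(m-1)y)+(\hat\lambda-y)^2,&p_2&=my(2w-y),\\
q_1&=-2w\lambda-(\lambda-y)^2-2y\textstyle\sum_az_a+(n-m+1)y^2,&q_2&=0.
\end{align*}
These forms involve $z$ only through $\sum_az_a$. Hence $\cL_{ij}(w)$ is pulled back from $\hat E_G(\mathrm{pt})$, and in particular it is $S_n$-equivariant.

\begin{Lemma}\label{l-deg}
For $|I|=k$, the coefficient $L_{ij}(w)_I^J$ has type $p_i+q_j+\tau_\epsilon^*N_I-N_J$.
\end{Lemma}

\begin{proof}
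Treat $w$ as a variable and restrict \eqref{e-key} to the fixed points of $X_{m,n+1}$. The result is the expansion of a permuted stable envelope in stable envelopes. By Proposition \ref{p-basis} for $n+1$ points, the type of $L_{ij}(w)_I^J$ is that of $B_j\tau_\epsilon^*U_I$ minus that of $A_iU_J$. This difference is independent of $t$ by \eqref{e-type}, so we may compute it at $t=0$. With $\Sigma=\sum_az_a^2$, the types of $A_i$, $B_j$ and $U_I$ then become
\[
mw^2+(2-i)\Sigma-p_i,\qquad mw^2+(2-j)\Sigma+q_j,\qquad |I|\Sigma+N_I.
\]
The terms with $\Sigma$ cancel because $|I|+2-j=|J|+2-i$.
\end{proof}

\subsection{Proof of Theorem \ref{t-1}}

For an operator of the form \eqref{e-do} with $\nu=\epsilon$, condition \eqref{e-action} says that its matrix is
\[
(\varphi_{K,I})=\mathsf W\,\mathsf L\,(\tau_\epsilon^*\mathsf W)^{-1},\qquad \mathsf L=\big(L_{ij}(w)_I^J\big)_{J,I}.
\]
This proves uniqueness. It also shows that the operator is that of Section \ref{s-R}, transported by the isomorphism \eqref{e-iso}. Thus (ii) is the relation \eqref{e-RLL}. By Proposition \ref{p-ex}, the isomorphism carries $S_c\sigma_c$ to the action of $\sigma_c$ on families. So the operators commute with $S_n$, that is,
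\begin{equation}\label{e-equiv}
\varphi_{\sigma K,\sigma I}=\sigma(\varphi_{K,I}).
\end{equation}

It remains to prove admissibility. By Cramer's rule, $(\mathsf W^{-1})_{I,K}$ has type $-N_I-T_K$. By Lemma \ref{l-deg}, $\varphi_{K,I}$ therefore has the required type $p_i+q_j+T_K-\tau_\epsilon^*T_I$. Now expand $s\in\Gamma_k(\cL)$ as in Proposition \ref{p-basis}. Then
\begin{equation}\label{e-Ls}
L_{ij}(w)s=\sum_{I,J}(\tau_\epsilon^*f_I)\,L_{ij}(w)_I^J\,\Stab(v_J).
\end{equation}
Each coefficient $(\tau_\epsilon^*f_I)L_{ij}(w)_I^J$ is a section of $\tau_\epsilon^*\cL\otimes\cL_{ij}(w)\otimes\cL(-N_J)$ on the base, and none of its poles contains $\Delta$. Hence every summand lies in $\Gamma_{k+i-j}(\tau_\epsilon^*\cL\otimes\cL_{ij}(w))$. \qed

\subsection{Poles in the dynamical parameter}

Call a function \emph{$\lambda$-regular} if it has no pole of the form $\lambda=ly$, $l\in\mathbb Z$.

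\begin{Lemma}\label{l-dyn}
The functions $\psi(\lambda)\varphi_{K,I}$ are $\lambda$-regular.
\end{Lemma}

\begin{proof}
By \eqref{e-equiv} we may take $I=[k]$. Then $\Stab(v_I)$ is supported on $Y_I$ by Lemma \ref{l-tri}(ii), and \eqref{e-action} reads
\[
\varphi_{K,I}\,\tau_\epsilon^*W_I(z_I)=\sum_JL_{ij}(w)_I^J\,W_J(z_K).
\]
We extract this sum from \eqref{e-key}. Let $x=z_K$ if $i=2$, and $x=(w-y,z_K)$ if $i=1$. At $t=z_K$ all terms containing $A_1$ vanish. At $t=(w-y,z_K)$ the factor $A_2$ vanishes, and a term containing $A_1$ survives only if its first argument is $w-y$. Since $B_j$ is symmetric in $t_1,\dots,t_k$, in both cases we get
\begin{equation}\label{e-col}
\varphi_{K,I}=\frac{\Sym\big(B_j\,g(t_1,\dots,t_k)\big)\big|_{t=x}}{k!\,A_i(x)},\qquad g=\tau_\epsilon^*\frac{W_I(t_1,\dots,t_k)}{W_I(z_I)}.
\end{equation}
Here $A_2(x)$ and $\theta(\hat\lambda)A_1(x)$ are nonzero and independent of $\lambda$, and $\psi(\lambda)B_j$ is entire in $\lambda$. So it suffices to show that $g(x')/A_i(x)$ is $\lambda$-regular whenever $x'$ consists of $k$ entries of $x$.

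If $x'=z_J$, this is clear, since $g(z_J)=\delta_{I,J}$. Otherwise $i=1$ and $x'=(w-y,z_J)$ with $|J|=k-1$. By \eqref{e-rule}, $g(x')=0$ unless $J\subset[k]$. By Proposition \ref{p-ex}, $g$ is symmetric in $z_1,\dots,z_k$, so we may take $J=\{2,\dots,k\}$. Then \eqref{e-rule} leaves a single term of $W_I(x')$, namely $U_I(w-y,z_2,\dots,z_k)$. We divide it by $W_I(z_I)=U_I(z_1,\dots,z_k)$, and note that $\tau_\epsilon^*\lambda_1=\lambda+(n-2k+1+\epsilon)y=\hat\lambda$ by \eqref{e-lambda}. This gives
\[
g(x')=C\,\frac{\theta(\hat\lambda+w-y-z_1)}{\theta(\hat\lambda)},
\]
with $C$ independent of $\lambda$. The denominator cancels in $g(x')/A_1(x)$.
\end{proof}

\subsection{Proof of Theorem \ref{t-2}}

(i) Let $s$ be holomorphic. By \eqref{e-Ls} and Proposition \ref{p-basis}, the components of $L_{ij}(w)s$ have at most simple poles at $w=z_a+y$, and their other poles are in $\cZ$. In particular, a pole $z_a-z_b+y=0$ must have $a>b$.

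Let $\sigma$ be the permutation $a\mapsto n+1-a$. The same conclusion applies to the holomorphic section $\sigma s$. Since $L_{ij}(w)s=\sigma\big(L_{ij}(w)\sigma s\big)$, a pole $z_a-z_b+y=0$ of $L_{ij}(w)s$ must also have $a<b$. Hence there is no such pole.

Finally, the components of $\psi(\lambda)L_{ij}(w)s$ are $\lambda$-regular, by \eqref{e-do} and Lemma \ref{l-dyn}. So the poles of $L_{ij}(w)s$ are bounded by $D$.

(ii) We have seen that $\cL_{ij}(w)$ descends. The divisor $D$ is $S_n$-invariant, and $\pi$ is unramified at its generic points, so $D$ is the pull-back of $\pi(D)$. The operators commute with $S_n$, and (ii) follows from (i) by taking invariants. \qed

\begin{Remark}\label{r-sharp}
For $L_{21}(w)$ and $k=0$, formula \eqref{e-col} gives
\[
\varphi_{\{a\},\varnothing}=\frac{\theta(\lambda+z_a-w)\prod_{b=1}^n\theta(z_a-z_b+y)}{\theta(\lambda)\theta(\lambda-y)\theta(z_a-w+y)}.
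\]
Applying the operator to the class $1$ shows that no component of $D$ can be omitted. The formula also explains the convention in Remark \ref{r-conv}. If for $n=2$, $k=0$ we allowed the section $1/\theta(z_1-z_2)$, its image would have a pole along $Y_{\{1\}}\cap Y_{\{2\}}$, and so would not be a meromorphic section.
\end{Remark}

\end{document}
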